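# A local grid theorem, and graph-decompositions along local separators of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local-to-global theorem for tree-width. If every ball of radius c(k)·r in a graph has tree-width less than k, then the graph has one graph-decomposition of width less than 3k that restricts to a tree-decomposition on every ball of radius r. This gives the local analogue of the grid theorem asked for by Carmesin, up to a constant factor in the locality. More generally, for all k and r, every graph decomposes along local separators of order at most k into locally unbreakable parts, in a way that distinguishes its local tangles. No assumption on displacement is needed, and for fixed k the decomposition can be found in polynomial time. In contrast, we show that the canonical graph-decomposition of Diestel, Jacobs, Knappe and Kurkofka is not computable.

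## 1. Introduction

Throughout, G is a finite connected simple graph with at least one edge, and k and r are positive integers. The ball B_G(v,s) is the subgraph induced by the vertices at distance at most s from v.

### 1.1 Previous work

Graph-decompositions generalise tree-decompositions by allowing any graph as the model. They are meant for graphs that are tree-like locally but not globally.

The *ρ-local cover* G_ρ is the cover of G whose fundamental group is normally generated by the cycles of length at most ρ. Diestel, Jacobs, Knappe and Kurkofka [DJKK] take a canonical tangle-distinguishing tree-decomposition of G_ρ and project it to a graph-decomposition 𝒟_ρ(G) of G. Three questions are central to this theory.

1. Is there a grid theorem? That is, which graphs have graph-decompositions of bounded width and given locality? (Carmesin [C2, Open Question 1.2].)
2. Is there a decomposition theory based on local separations of every order k? ([C1, §10] and [JKK, Problem 2].)
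3. Do decompositions like 𝒟_ρ(G) have a finite combinatorial description? ([JKK, Problem 1].)

Carmesin answered Question 1 for width two [C2] and Question 2 for k ≤ 2 [C1]. Abrishami and Knappe [AK], building on [AKK], showed that if all balls are chordal, then their decompositions into cliques can be combined into one graph-decomposition. Graphs whose balls have bounded tree-width are well studied [FG], but there each ball is decomposed separately. To my knowledge, Question 1 was open for every width above two.

The strongest result on Questions 2 and 3 is due to Jacobs, Knappe and Kurkofka [JKK]. They construct and compute canonical graph-decompositions from ρ-local separations of order at most k, provided that

(1)  (k−1)ρ < Δ_ρ(G).

Here the *displacement* Δ_ρ(G) is the least distance in G_ρ between two lifts of one vertex. If even one cycle of length at most 2ρ fails to lift to a cycle, then (1) forces k ≤ 2.

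### 1.2 Results

An **r-local decomposition** of G consists of:

- a normal covering p: Ĝ → G that is an isomorphism on balls of radius r;
- a tree-decomposition (T,(V_t)) of Ĝ with finite bags, invariant under the deck group, which acts freely on T with finite quotient.

As in [DJKK], it projects to a graph-decomposition of G modelled on that quotient. Every ball of radius r in G lifts to Ĝ and so inherits a tree-decomposition, which we call *induced*. Put

  **R = 4(16k+20)^k · r.**

**Theorem 1 (local-to-global for tree-width).** *Suppose that every ball of radius R in G has tree-width less than k.*

*(a) There is a finite graph H with non-empty subtrees H_v (v ∈ V(G)) such that H_u meets H_v for every edge uv, every node of H lies in at most 3k of the subtrees, and ⋃_{v∈Q} H_v is a tree for every ball Q of radius r.*

*(b) G has an r-local decomposition of width less than 3k. In particular, G has a cover of tree-width less than 3k that preserves balls of radius r.*

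Conversely, either conclusion implies that all balls of radius r have tree-width less than 3k.

By the grid theorem, graphs without a t×t grid minor have tree-width O(t⁹ polylog t) [CT]. So we obtain an answer to Question 1.

**Corollary (local grid theorem).** *For every t there is a constant c such that, for all G and r, some ball of radius cr in G has a t×t grid minor, or G has an r-local decomposition of width O(t⁹ polylog t). Conversely, a t×t grid minor (t ≥ 2) in a ball of radius r forces width at least t.*

Theorem 1 comes from a decomposition of arbitrary graphs, which answers Question 2. A *step* in a bag is a pair of its vertices at distance at most 2r in Ĝ.

**Theorem 2.** *Every G has an r-local decomposition of adhesion at most k with the following properties.*

*(i) (Bags are locally unbreakable.) Any two vertices of a bag are joined by steps in that bag. Let x ∈ V_t, and let Z be the set of vertices of V_t within 2^{k+1} steps of x. Then p is injective on Z, and every separation of B_G(p(x),R) of order ℓ ≤ k has a side containing at most 2^{ℓ−1} vertices of p(Z).*

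*(ii) (Local tangles are distinguished.) Let ℓ ≤ k, and let τ, τ′ be tangles of order greater than ℓ in Q = B_G(v,r). Suppose that a separation of B_G(v,R) of order at most ℓ distinguishes them when restricted to Q. Then so does a separation of order at most ℓ of the induced tree-decomposition of Q.*

*(iii) For fixed k, a finite description of the decomposition can be computed in time polynomial in |G|, uniformly in r.*

When r ≥ |G|, part (ii) is the tree-of-tangles theorem [RS2] for separations of order at most k.

Finally, for 𝒟_ρ(G) itself, no description as in Question 3 can be effective.

**Theorem 3.** *No algorithm computes the model graph and bags of 𝒟_3(G) from G. Condition (1) is undecidable already for k = ρ = 3.*

In particular the displacement is not computable, contrary to a remark in [JKK, §1.3].

Theorems 1 and 2 have two limitations. They lose a factor in the radius, and their decompositions are not canonical. Section 9 shows that some loss of both kinds is unavoidable in Theorem 1.

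### 1.3 Method

Cutting a graph open at a local separator splits vertices, which can raise the tree-width of balls. Moreover, unboundedly many cuts may occur near one vertex.

We cut only at separators that are well-linked on both sides and are much smaller in diameter than the ball they separate. The key Lemma 6 shows that any number of such cuts leaves the order of every other local separation under control. We then make k rounds of cuts at decreasing scales. In each round, a separation that is not used must lose order or split into separations of lower order.

Greedy cutting along doubly well-linked global separations goes back to Robertson and Seymour [RS2] and was developed by Korhonen [K]. Local cutting with weighted torso edges is due to Carmesin [C1], for order two. The splitting of separators into clusters in Section 5 follows the "local atoms" of [JKK]. Unbreakable decompositions were introduced in [CLPPS].

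## 2. Preliminaries

A *separation* of a graph J is a pair (C,D) with C ∪ D = V(J) and no edge between C∖D and D∖C. Its *separator* is C∩D and its *order* is |C∩D|. Every clique lies in one of its sides.

A set X is *well-linked* in J if every separation (C,D) of J satisfies

  |C∩D| ≥ min(|X∩C|, |X∩D|).

By Menger's theorem, this means that any two subsets of X of equal size are joined by that many disjoint paths. We use two standard facts.

**(F1)** If J has tree-width less than k and Z ⊆ V(J), then J has a separation of order at most k each of whose sides contains at least |Z|/3 vertices of Z [RS1].

**(F2)** If J has tree-width at least m, then J has a well-linked set of size m+1; see [HW].

## 3. Cuts

A *metric graph* is a finite simple graph, possibly disconnected, with positive integer edge lengths such that every edge is a shortest path between its ends. Distances, diameters and balls refer to these lengths. Balls are induced subgraphs and are connected. We give the edges of G length 1.

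In Sections 3 and 4, fix a positive integer d and put h = (8k+8)d.

**Definition.** A *d-cut* of a metric graph M at a vertex v is a separation (A_1,A_2) of B_M(v,h) whose separator X satisfies:

- 1 ≤ |X| ≤ k and X ⊆ B_M(v,d);
- for s = 1,2, the set K_s = A_s ∩ B_M(v,d) properly contains X, and X is well-linked in M[K_s].

*Performing* the cut gives a graph M′ as follows. Replace X by two copies X¹ and X²; these are the *new* vertices. An edge from x ∈ X to A_s∖X is attached to the copy x^s. Edges from X to vertices outside B_M(v,h) are deleted. Finally, make each X^s a clique in which x^s y^s has length dist_M(x,y).

Let π: V(M′) → V(M) be the natural map. Every edge xy of M′ has length dist_M(πx,πy). Hence π does not increase distances, and M′ is a metric graph. We also write π for compositions of such maps, and say that x *lies over* πx.

Put A′_s = (A_s∖X) ∪ X^s. The vertices over B_M(v,h) form the disjoint union of A′_1 and A′_2, and no edge joins these sets. Therefore:

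(2)  If x ∈ A′_s lies over B_M(v,d), then B_{M′}(x,h−d) ⊆ A′_s.

**Lemma 4.** *Let M′ arise from M by any sequence of d-cuts. If*

  dist_{M′}(x,y) + dist_M(πx,πy) ≤ 2(h−d),

*then these two distances are equal. In particular, π preserves all distances that are at most h−d in M′.*

*Proof.* First consider one cut. Let P′ be a shortest x–y path in M′, and let P be a shortest πx–πy path in M. If P avoids X, then it survives in M′ and we are done.

Otherwise, the vertices of P and πP′ form a closed sequence of total length at most 2(h−d) that meets X. So they all lie within h−d of X, and hence in B_M(v,h). Thus P′ lies in one set A′_s, and πx, πy ∈ A_s. The segments of P before its first vertex in X and after its last vertex in X therefore lie in A_s. Joining their copies inside the clique X^s gives an x–y walk no longer than P.

For a sequence of cuts, the distances between the successive images of x and y form a non-decreasing sequence. Apply the case of one cut to each consecutive pair. ∎

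**Lemma 5.** *A d-cut strictly decreases the number of pairs of distinct non-adjacent vertices at distance at most 2d.*

*Proof.* Consider such a pair in M′. By (2), it contains at most one new vertex, and if it contains x^s then its other vertex lies in A_s∖X. So its image is such a pair in M, and the image determines it.

Now choose a_s ∈ K_s∖X for s = 1,2. Then {a_1,a_2} is such a pair in M, but by (2) it is not the image of one in M′. ∎

## 4. The transfer lemma

Let (C,D) be a separation of a subgraph of M. Let (C′,D′) be a separation of a subgraph that lies over it after some cuts. We say that (C′,D′) *dominates* (C,D) if each vertex of C′∪D′ over C belongs to C′, and each one over D belongs to D′.

**Lemma 6.** *Let M_0,…,M_n be obtained by successive d-cuts. Let u ∈ V(M_0), and let (C,D) be a separation of B_{M_0}(u,h+2d) of order ℓ ≤ k. Then there is b ≥ 3d with the following property. Let U_i be the set of vertices of M_i over B_{M_0}(u,b). The graphs M_i[U_i] have separations (C_i,D_i), with separators S_i, such that:*

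*(a) (C_0,D_0) is the restriction of (C,D). Each (C_{i+1},D_{i+1}) dominates (C_i,D_i), and one of its sides contains all new vertices in U_{i+1}.*

*(b) Every set of diameter at most 2d in M_i contains at most ℓ vertices of S_i.*

*(c) Let w ∈ V(M_n) lie over B_{M_0}(u,d). If B_{M_n}(w,d) contains ℓ vertices of S_n, then B_{M_n}(w,h) is contained in U_n and contains no further vertex of S_n.*

*Proof.* Write B(s) for B_{M_0}(u,s). By the pigeonhole principle there is a ∈ {0,4d,…,4kd} such that no vertex of C∩D has distance from u in (a,a+4d]. Let S = C∩D∩B(a). Put

  b = a+3d if |S| < ℓ,  and  b = h+d if |S| = ℓ.

In both cases b ≥ a+3d, and the restriction of (C,D) to B(b+d) has separator S.

Put L = 2a+6d, so that L ≤ h−2d. Since (L+2d)+L ≤ 2(h−d), Lemma 4 gives:

(3)  If two vertices of M_i over B(a+3d) have distance at most L+2d, then they have distance at most L.

We construct the separations inductively, maintaining (a) and the following two statements.

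- (I1) S_i lies over B(a+3d).
- (I2) Every subset of S_i of diameter at most L has at most |S| elements.

Both hold for i = 0. Let M_{i+1} arise from the cut (A_1,A_2) at v, with separator X.

*Case 1: X∩U_i lies in one side of (C_i,D_i).* Let C_{i+1} and D_{i+1} be the preimages of C_i and D_i. This is a separation satisfying (a) and (I1). By Lemma 4, π is injective on sets of diameter at most L. So (I2) persists.

*Case 2: X contains vertices x ∈ C_i∖D_i and y ∈ D_i∖C_i.* By domination, their images in M_0 lie in C∖D and D∖C respectively. A shortest path between these images has length at most 2d. Each of its vertices is within d of one of its ends, so the path lies in B(b+d) and therefore meets S.

Thus x or y lies over B(a+d), and v lies over B(a+2d). Consequently

(4)  B_{M_i}(v,d) lies over B(a+3d), and in particular is contained in U_i.

By symmetry, assume that m := |X∩C_i| ≤ |X∩D_i|. By (4), (C_i,D_i) restricts to separations of M_i[K_1] and M_i[K_2]. As X is well-linked in both,

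(5)  |S_i∩K_1| ≥ m and |S_i∩K_2| ≥ m.

Let C_{i+1} be the preimage of C_i, and let D_{i+1} be the preimage of D_i∪X. Both new cliques lie in D_{i+1}, so this is a separation satisfying (a). Its separator is the preimage of S_i ∪ (X∩C_i). Hence (I1) follows from (4).

For (I2), let W ⊆ S_{i+1} have diameter at most L. If W contains no new vertex, then it is a subset of S_i of diameter at most L, and we are done. So suppose that W meets X¹, say. Then W ⊆ A′_1 by (2), and |W∩X¹| ≤ m. Consider

  W′ = (W∖X¹) ∪ (S_i∩K_2) ⊆ S_i.

This union is disjoint, so |W′| ≥ |W| by (5). Every vertex of W∖X¹ is within L of X, and K_2 ⊇ X has diameter at most 2d. Thus W′ has diameter at most L+2d in M_i. By (I1) and (3), its diameter is at most L. Hence |W| ≤ |W′| ≤ |S|.

This completes the construction. Since 2d ≤ L, (I2) implies (b).

Under the hypothesis of (c), (I2) forces |S| = ℓ. So b = h+d and B_{M_n}(w,h) ⊆ U_n. Let z be a vertex of S_n in this ball. By (I1), the images of w and z in M_0 have distance at most a+4d. As h+a+4d ≤ 2(h−d), Lemma 4 gives dist_{M_n}(w,z) ≤ a+4d.

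The set of all such z therefore has diameter at most 2a+8d = L+2d. By (3) and (I2), it has at most ℓ elements. ∎

## 5. The decomposition

### 5.1 The rounds

Put d_1 = 2^{k+2}r and d_{j+1} = (8k+10)d_j. Then d_{k+1} = R.

Start with N_k = G. For j = k, k−1, …, 1, *round j* obtains N_{j−1} from N_j by performing d_j-cuts until none is left. Put N = N_0. By Lemma 5, and since the scales decrease, fewer than |G|² cuts are made in total.

By Lemma 4:

(6)  At any time in round j, the maps to all earlier graphs preserve distances that are at most 2d_j.

**Lemma 7.** *Let (C,D) be a separation of B_{N_j}(u,d_{j+1}) of order ℓ ≤ k. Let w ∈ V(N_{j−1}) lie over B_{N_j}(u,d_j). Apply Lemma 6 to round j, and let (C′,D′) be the restriction of the last separation to J = B_{N_{j−1}}(w,d_j).*

*Then (C′,D′) dominates (C,D) and has order at most ℓ. If ℓ ≥ 1 then, up to exchanging the sides, one of the following holds.*

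*(A) (C′,D′) has order less than ℓ.*

*(B) |C′| ≤ ℓ.*

*(C) J[C′] has a separation (C¹,C²) such that (C¹, C²∪D′) and (C², C¹∪D′) are separations of J of order less than ℓ.*

*Proof.* The first assertions follow from Lemma 6(a) and (b).

Suppose that X = C′∩D′ has size ℓ ≥ 1. By Lemma 6(c), (C′,D′) extends with the same separator to the ball of radius (8k+8)d_j around w. This extension is not a d_j-cut, because the round has ended. So for one side, say C′, either C′ = X or X is not well-linked in J[C′].

The first alternative gives (B). In the second, J[C′] has a separation (C¹,C²) with |C¹∩C²| < min(|X∩C¹|, |X∩C²|). Then (C¹, C²∪D′) is a separation of J of order

  |C¹∩C²| + |X∖C²| < ℓ.

The same holds with C¹ and C² exchanged, which gives (C). ∎

### 5.2 Cells

To reassemble G, we maintain a family of cliques called *cells*. Initially these are the edges of G, the *real* cells. Every cell will have diameter at most 2kr ≤ d_1. When a cut (A_1,A_2) with separator X is performed, we do two things.

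- Each cell meeting X lies in A_1 or A_2. We move it to its copy in A′_1 or A′_2, choosing arbitrarily if it lies in X.
- We partition X into the classes generated by the relation "distance at most 2r". For each class Y we create two *virtual* cells Y¹ and Y², called *twins*. For each y ∈ Y we record a *gluing edge* y¹y².

Gluing edges are not edges of the metric graph. When a cell moves, the ends of its gluing edges move with it. Distances within a cell never change.

Let G^♯ be the graph formed by the real cells and the gluing edges on the current vertex set. Contracting the gluing edges created by a cut undoes the effect of that cut on G^♯. So the gluing edges form a forest, its components are the fibres over the vertices of G, and contracting it gives G.

### 5.3 Pieces

Fix a ball Q of radius r in G, and consider any time in round j. By (6), two vertices over Q have distance either at most 2r or greater than 2d_j ≥ 4r. So "distance at most 2r" is an equivalence relation on the vertices over Q. We call its classes the *pieces* of Q.

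The map to G is injective on each piece. A set of diameter at most 2d_j meets at most one piece. This applies to every cell and to the separator of every d_j-cut.

Let T_Q be the multigraph whose nodes are the pieces. It has one edge for each pair of twins containing vertices over Q, joining the pieces they meet. Call a set *cell-connected* if any two of its vertices are joined by a sequence in the set whose consecutive members lie in a common cell.

**Lemma 8.** *At all times, every piece is cell-connected and T_Q is a tree. A cut either leaves T_Q unchanged or splits one node into two adjacent nodes.*

*Proof.* Initially V(Q) is the only piece. Consider a cut with separator X. Pieces cannot merge, since distances do not decrease. A piece that avoids X remains cell-connected, and so remains a piece.

At most one piece t meets X. It lies in A_1∪A_2, and t∩X lies in a single class Y. Let t^s be the set of vertices of A′_s over t.

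From a vertex of t^s∖X^s, follow a connecting sequence in t until it first reaches X. This sequence stays on side s, and so do the cells it uses. Together with the cell Y^s, this shows that t^s is cell-connected.

By (2), t¹ and t² are distinct pieces. The twins Y¹, Y² join them, and each old cell that met t now meets exactly one of them. ∎

Every edge of Q is a real cell inside a piece, and every fibre is connected by gluing edges. So the images of the pieces form a tree-decomposition of Q over T_Q. The edge of T_Q belonging to a virtual cell c has adhesion set π(c)∩V(Q).

### 5.4 The cover

The *parts* of N are the classes generated by the relation "distance at most 2r" on V(N). Every cell and every piece lies in one part. Let H_0 be the multigraph whose nodes are the parts and whose edges are the pairs of twins. Collapsing each part maps G^♯ onto H_0.

Let T be the universal cover of H_0. For each node of T, take a copy of the corresponding part with its real cells. For each edge of T, take a copy of the corresponding gluing edges. This gives a covering of G^♯. Contracting all gluing edges gives a covering p: Ĝ → G, which is the quotient map of a free action of π_1(H_0).

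Each T_Q maps to H_0 injectively on edges, so it lifts to subtrees of T. This has three consequences.

- No two vertices in one copy of a part are identified. So these copies are the bags of an invariant tree-decomposition of Ĝ over T, of adhesion at most k.
- Each Q lifts isomorphically to Ĝ, and its induced tree-decomposition is the one over T_Q.
- Two vertices of a bag lie in a common lifted ball exactly when the corresponding vertices of N lie in a common piece of some ball. So steps in a bag correspond exactly to pairs at distance at most 2r in its part.

By the last point, every bag is connected by steps, and Ĝ is connected. We have constructed an r-local decomposition.

Every cycle of length at most 2r+1 lies in some Q, and a pair of twins contributes at most one edge to T_Q. So the edges of H_0 give (2r+1)-local separations of G in the sense of [JKK].

**Proof of Theorem 2(iii).** The decomposition is described by G^♯ and its map to H_0. We may assume that r ≤ |G|. There are fewer than |G|² cuts, and each adds at most k vertices. So it suffices to find a d-cut, when one exists, in polynomial time.

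Try all v and X. Each side must consist of X and some components of B(v,h)−X. Well-linkedness of X on one side is witnessed by at most 4^k systems of disjoint paths with ends in X. Each system meets fewer than k components.

Hence the conditions on one side are witnessed by at most k·4^k components, and they persist when components are added. It suffices to try all pairs of disjoint families of at most k·4^k components. ∎

## 6. Unbreakability and tree-width

Put q(0) = 0, and q(ℓ) = 2^{ℓ−1} for ℓ ≥ 1.

**Lemma 9.** *Let w ∈ V(N), and let Z be the vertex set of B_N(w,d_1). Then π: Z → V(G) is injective. Every separation of B_G(πw,R) of order ℓ ≤ k has a side containing at most q(ℓ) vertices of π(Z).*

*Proof.* Let w_j and Z_j be the images of w and Z in N_j. By (6), the maps Z → Z_j are bijections. We prove by induction on j that every separation of B_{N_j}(w_j,d_{j+1}) of order ℓ ≤ j has a side containing at most q(ℓ) vertices of Z_j. The case j = k is the lemma.

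If ℓ = 0, then one side is empty, because balls are connected. Otherwise apply Lemma 7 with centres w_j and w_{j−1}. By domination, it suffices to show that C′ or D′ contains at most q(ℓ) vertices of Z_{j−1}.

In case (A) this follows by induction. In case (B) it holds because ℓ ≤ q(ℓ).

In case (C), suppose that D′ contains more than q(ℓ) vertices of Z_{j−1}. Apply the induction hypothesis to the two separations in (C). Each of C¹ and C² then contains at most q(ℓ−1) vertices of Z_{j−1}. So C′ contains at most 2q(ℓ−1) ≤ q(ℓ) of them. ∎

Since 2^{k+1}·2r = d_1, Lemma 9 and Section 5.4 prove **Theorem 2(i)**.

**Proof of Theorem 1.** Let P be a part, let w ∈ P, and put m = 3·2^{k−1}.

*The part P is small.* If |P| > m, then P has m+1 vertices within distance 2rm ≤ d_1 of w. Apply (F1) to their images in B_G(πw,R). This gives a separation of order at most k with more than q(k) of them on each side, contrary to Lemma 9. Hence |P| ≤ m, and P has diameter at most d_1.

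*The graph N[P] has tree-width less than 3k.* Otherwise (F2) gives a well-linked set W of size 3k+1 in N[P]. By (F1), some separation of B_G(πw,R) of order at most k has at least k+1 vertices of π(W) on each side.

Apply Lemma 7 in all k rounds, centred at the images of w. We obtain a dominating separation of B_N(w,d_1) of order at most k. Its restriction to P has at least k+1 vertices of W on each side. This contradicts well-linkedness.

*Assembling the decomposition.* For each part P, choose a tree-decomposition of N[P] with bags of size at most 3k. Each virtual cell is a clique, so we can choose a node whose bag contains it. Join the two nodes chosen for each pair of twins by an edge, and call the resulting graph H. Making the same refinement in every copy of every part in Ĝ proves (b).

For v ∈ V(G), let H_v consist of the subtrees belonging to the vertices over v, together with the edges of those twins that contain a vertex over v. It is connected, because the fibre over v is connected by gluing edges. The real cells show that H_u meets H_v for every edge uv. Every node lies in at most 3k of the H_v.

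Let Q be a ball of radius r. Parts have diameter at most d_1, so distinct pieces of Q lie in distinct parts. Each piece is cell-connected, so the subtrees of its vertices have connected union. Therefore ⋃_{v∈Q} H_v arises from T_Q by replacing its nodes with disjoint trees. It is a tree, and hence so is each H_v.

Subdividing the edges that come from twins makes H simple. This proves (a). ∎

## 7. Tangles

A *tangle* of order θ in Q contains one of (C,D) and (D,C) for each separation of order less than θ, and no three of its members (C_i,D_i) satisfy Q[C_1]∪Q[C_2]∪Q[C_3] = Q. A separation *distinguishes* two tangles if they orient it differently.

**Proof of Theorem 2(ii).** For F ⊆ E(Q), let V(F) be the set of ends of its edges, and let F^c = E(Q)∖F. Call F *thin* if its *boundary* V(F)∩V(F^c) has at most ℓ vertices. Call F *good* if it is thin and (V(F),V(F^c)) distinguishes τ and τ′.

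Complements of good sets are good. As Q has no isolated vertices, the tangle axiom gives the following.

- (T1) Let (C,D) be a separation of Q of order at most ℓ with V(F) ⊆ C and V(F^c) ⊆ D. Then F is good if and only if (C,D) distinguishes τ and τ′.
- (T2) If a good set is the union of two thin sets, then one of them is good.
- (T3) If |V(F)| ≤ ℓ, then F is not good.

For (T2), the tangle that points to the union must point to one of the two sets, while the other tangle points away from both.

Let t be a piece of Q at some time, and let c be a cell meeting t. Define E_c ⊆ E(Q) as follows.

- If c is real, then E_c consists of its edge if that edge lies in Q, and is empty otherwise.
- If c is virtual, then E_c consists of the edges of Q whose real cells lie beyond the edge of c in T_Q, as seen from t.

For fixed t these sets partition E(Q). By Lemma 8, later cuts change neither E_c nor π(c)∩V(Q). So if at any time a virtual cell c has E_c good and |c∩t| ≤ ℓ, then we are done by (T1). Assume that this never happens.

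For a family 𝒞 of cells meeting t, write E(𝒞) = ⋃_{c∈𝒞} E_c. Since the pieces form a tree-decomposition of Q, we have:

(7)  Every boundary vertex of E(𝒞) is the image of a vertex of t that lies both in a cell of 𝒞 and in a cell outside 𝒞.

Let (C,D) be a separation of an induced subgraph containing t. Say that 𝒞 *fits* (C,D) if c∩t ⊆ C for all c ∈ 𝒞, and c∩t ⊆ D for all other cells c. By (7), the boundary of E(𝒞) then has at most |C∩D∩t| vertices. Say that (C,D) is *good at t* if some family 𝒞 that fits it has E(𝒞) good. This notion is symmetric in C and D.

**Claim.** For j = k,…,0 there are a piece t in N_j, a vertex u ∈ t, and a separation of B_{N_j}(u,d_{j+1}) of order at most min(ℓ,j) that is good at t.

A separation of order 0 of a ball has an empty side, so it is never good. The case j = 0 of the Claim is therefore the desired contradiction.

For j = k, the Claim is the hypothesis of the theorem together with (T1). Suppose that it holds for some j ≥ 1, with a separation of order ℓ′. Then ℓ′ ≥ 1.

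Apply Lemma 6 to round j. Every piece over t lies in the relevant set U_i, and by Lemma 6(b) it contains at most ℓ vertices of S_i. We show that each (C_i,D_i) is good at some piece t_i over t.

Let 𝒞 witness this for i. If the next cut does not split t_i, then 𝒞 still fits, by domination. Suppose that the cut splits t_i into t¹ and t². By Lemma 6(a) and symmetry, we may assume that all new vertices in U_{i+1} lie in D_{i+1}.

Split 𝒞 into 𝒞_1 and 𝒞_2 according to the piece that each cell now meets. Then 𝒞_s fits (C_{i+1},D_{i+1}) at t^s, so E(𝒞_s) is thin. By (T2), one of E(𝒞_1) and E(𝒞_2) is good, as required.

Let t′ be the piece obtained at the end of the round, and choose w ∈ t′. The separation (C′,D′) of Lemma 7 is good at t′, witnessed by some family 𝒞. There are three cases.

*Case (A).* The separation (C′,D′) has order less than ℓ′, and proves the Claim for j−1.

*Case (B).* All sets c∩t′ with c ∈ 𝒞 lie in C′, which has at most ℓ vertices. By (7), every subfamily of 𝒞 gives a thin set. Repeated use of (T2) yields a single cell c ∈ 𝒞 with E_c good. By (T3) this cell is virtual, contrary to our assumption.

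*Case (C).* For each c ∈ 𝒞, the clique c∩t′ lies in C¹ or C². So 𝒞 is the union of two families that fit the two separations in (C). By (T2), one of these separations is good at t′. It has order less than ℓ′, which proves the Claim for j−1. ∎

## 8. The canonical decomposition is not computable

We use only two properties of the tree-decomposition of G_ρ that defines 𝒟_ρ(G) in [DJKK].

- Each of its separations has finite order and distinguishes two tangles. In particular, each adhesion set disconnects G_ρ.
- Any two distinguishable tangles are distinguished with minimum order by one of its separations.

The bags of 𝒟_ρ(G) are the projections of its bags.

**Proof of Theorem 3.** Let Γ be a finitely presented group with unsolvable word problem and a generator g of infinite order. The Adian–Rabin construction [M, Lemma 3.6] computes from a word x a finite presentation of a group Γ_x whose generators include those of Γ. If x = 1 in Γ, then Γ_x is trivial. Otherwise Γ embeds in Γ_x via these generators.

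Subdivide the presentation complex of Γ_x barycentrically until it is a flag simplicial complex in which the loop g is an induced cycle of length at least 4. Attach an annulus to this cycle along one boundary circle. Build the annulus as a stack of cycles, consecutive ones joined by a flag triangulated band. Let their lengths decrease one at a time to 4, and end with three cycles O⁻, O, O⁺ of length 4.

The result is a flag complex Λ with fundamental group Γ_x, in which O represents g. Obtain G from the 1-skeleton of Λ by replacing each vertex outside O with a clique of 13 vertices, joining the replacements of adjacent vertices completely. Call these cliques *blocks*.

This replacement does not change the homotopy type of the clique complex. Hence G_3 is obtained in the same way from the universal cover of Λ.

*Suppose that x = 1.* Then G_3 = G. Each block defines a tangle of order 5, and O separates blocks over O⁻ from blocks over O⁺. So two adjacent bags of 𝒟_3(G) share at most 4 vertices.

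*Suppose that x ≠ 1.* Then g has infinite order. So O lifts to disjoint double rays, each running along the middle of a strip between lifts of O⁻ and O⁺.

Deleting finitely many vertices of these double rays leaves each strip connected, and hence leaves the universal cover of Λ connected. It follows that a finite set of vertices containing no entire lifted block does not disconnect G_3.

Thus every adhesion set contains a lifted block. So for every edge of the model graph of 𝒟_3(G), the bags at its ends share at least 13 vertices.

An algorithm computing 𝒟_3(G) would therefore solve the word problem of Γ. Finally, Δ_3(G) = ∞ in the first case and Δ_3(G) ≤ 4 in the second. So (1) holds with k = ρ = 3 if and only if x = 1. ∎

## 9. Limits on strengthening Theorem 1

**The radius must be Ω(kr).** For r ≥ 2, replace each edge of a large grid by a path of length ⌊r/2⌋. Every inner face lies in a ball of radius r, so the only cover preserving these balls is the graph itself. Yet its balls of radius s have tree-width O(1+s/r).

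**The local covers G_ρ cannot replace Ĝ.** For s = 1,…,n, take the 5×5 toroidal grid with each edge replaced by a path of length s. Glue these n graphs at one vertex. The resulting graph G has tree-width at most 24.

For 16 ≤ ρ ≤ 4n, the integer s = ⌊ρ/4⌋ satisfies 4s ≤ ρ < 5s. So G_ρ contains a subdivided infinite grid for every ρ in this range.

**Balls cannot be replaced by arbitrary small sets.** In [AK], a decomposition is called 4-acyclic if the union of any four of the H_v is a forest. Theorem 1(a) fails with this requirement.

Start with K_m and repeat n times: replace every edge by m paths of length two. Balls of radius less than 2^{n−1} contain at most one original vertex, and so have tree-width at most 2. Suppose that there is a 4-acyclic decomposition in which every node lies in fewer than m subtrees.

If H_x and H_y both meet m other subtrees, then they meet each other. Indeed, otherwise 4-acyclicity would force all m subtrees to contain the same H_x–H_y path. Working back through the construction, the subtrees of the m original vertices meet pairwise.

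Any three of them lie in a tree and so have a common node. The Helly property inside one of them then gives a node common to all m, a contradiction.

**Bounded width excludes canonicity.** Let G be a cycle of length 2r+1, so that H must be a tree. If the decomposition is invariant under automorphisms, then the one or two bags at the centre of H cover G.

It remains open whether R can be taken polynomial in k, and whether a decomposition satisfying Theorem 2(ii) alone can be chosen canonically.
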